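\documentclass{scrartcl}
\usepackage{latexsym,amssymb,amsmath}
\def\Bew{\noindent \textit{Proof. }}
\def\qed{\hfill $\Box$\par\medskip}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{height}}
\def\cmdef{\operatorname{cmdef}}
\def\gfd{\operatorname{gfd}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ann{\operatorname{Ann}}
\def\Tr{\operatorname{Tr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\OO{{\mathcal O}}
\def\myforall{\textrm{ for all }}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Satz}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Bsp}[Lemma]{Example}

\title{On the Cohen-Macaulay defect of vector invariants of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\subseteq\GL(V)$ be a connected semisimple group over an algebraically
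closed field $K$ of characteristic $p>0$. Assume that the Weyl group contains
$-1$, or that $p$ exceeds the Coxeter number. We prove that the rings
$K[V^{\oplus k}]^{G}$ are either all Cohen-Macaulay or have Cohen-Macaulay
defect at least $k-c$ for a constant $c$, and that the first case occurs
exactly when $K[V]$ has a good filtration. For general reductive groups this
alternative fails: in every positive characteristic we construct an example in
which $K[V^{\oplus k}]^{G}$ is Cohen-Macaulay for all $k\ge 2$, but not for
$k=1$. This answers a question of Kohls. We also show that a connected
reductive group that is neither a torus nor semisimple has a faithful module
with $\depth K[V^{\oplus k}]^{G}=2$ for all $k$, the least possible value.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, $G$
is a reductive group over $K$, not necessarily connected, and $V$ is a rational
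$G$-module of finite dimension. We write $K[V]=S(V^{*})$. Our subject is the
behaviour of the Cohen-Macaulay defect $\cmdef=\dim-\depth$ of the rings of
vector invariants $K[V^{\oplus k}]^{G}$ as $k$ grows. These rings depend only
on the image of $G$ in $\GL(V)$. The notation $G\subseteq\GL(V)$ means that $G$
is a closed subgroup.

If $G\subseteq\GL(V)$ is finite of order divisible by $p$, the defect tends to
infinity by Gordeev and Kemper \cite[Corollary 5.15]{Gordeev}. For infinite
groups, the strongest general results that we know of are the following two.
The first builds on Kemper \cite{KemperLinRed}.

\begin{Satz}[{Kohls \cite[Theorem 1.3]{Kohls}}]\label{KohlsThm}
A reductive group $G$ that is not linearly reductive has a faithful module $V$
with $\cmdef K[V^{\oplus k}]^{G}\ge k-2$ for all $k\ge1$.
\end{Satz}

\begin{Satz}[{Hashimoto \cite{Hashimoto}}]\label{HashThm}
If $G$ is connected and $K[V]$ has a good filtration, then $K[V]^{G}$ is
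strongly $F$-regular, and hence Cohen-Macaulay.
\end{Satz}

Three questions remain. For which $V$ does the defect grow? Does
$\cmdef K[V]^{G}>0$ force it to tend to infinity? (This is asked in
\cite[Section 1]{Kohls}.) And how far can the bound $k-2$ be raised?

Our main result says that, for large classes of groups, \emph{every} module
not covered by Theorem \ref{HashThm} behaves as in Theorem \ref{KohlsThm}. For
connected $G$, let $h$ be the largest Coxeter number of a simple factor. Let
$\tau$ be a Chevalley involution of $G$, so that $\tau$ inverts the elements of
a maximal torus, and let $V^{\tau}$ be the twist of $V$ by $\tau$. For a weight
$\mu$ put $|\mu|:=\sum_{\alpha>0}\langle\mu,\alpha^{\vee}\rangle$.

\begin{Satz}\label{Main}
Let $G\subseteq\GL(V)$ be connected reductive, and assume that
\begin{enumerate}
\item[(i)] $V\cong V^{\tau}$, or
\item[(ii)] $G$ is semisimple and $p>h$.
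\end{enumerate}
Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $K[V]$ has a good filtration, and $K[V^{\oplus k}]^{G}$ is strongly
$F$-regular, hence Cohen-Macaulay, for all $k\ge1$.
\item[(b)] There is a constant $c$ such that
$\cmdef K[V^{\oplus k}]^{G}\ge k-c$ for all $k\ge1$.
\end{enumerate}
Under assumption (ii), case (a) occurs if and only if $V^{*}$ has a good
filtration and
\[
|\mu|\le 2p-2\quad\textrm{for all weights $\mu$ of $V$.}
\]
\end{Satz}

If the Weyl group contains $-1$, then $\tau$ is inner. So (i) holds for all $V$
and all $p$ when $G$ is semisimple with factors of types $A_{1}$, $B_{n}$,
$C_{n}$, $D_{2n}$, $E_{7}$, $E_{8}$, $F_{4}$, $G_{2}$. For arbitrary connected
$G$, it holds when $V$ is completely reducible and self-dual. Theorem
\ref{Main} contains a converse of Theorem \ref{HashThm} for vector invariants.
Its numerical criterion should be compared with the usual sufficient condition
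for a good filtration on $K[V]$, namely that $V^{*}$ has one and $p>\dim V$
(see \cite{AJ,DerksenMakam}).

Under (i) or (ii), Kohls' question therefore has a positive answer. In general
the answer is negative, and Theorem \ref{Main} becomes false if both
assumptions are dropped:

\begin{Satz}\label{Counter}
For every prime $p$, the group $G=\GL_{p}\times\GL_{p^{2}+1}$ has an explicit
faithful module $V$ with
\[
\cmdef K[V]^{G}>0\quad\textrm{and}\quad
\cmdef K[V^{\oplus k}]^{G}=0\quad\myforall k\ge2.
\]
\end{Satz}

As for the third question, invariant rings are normal, so their depth is at
least $2$ as soon as their dimension is. For finite groups and $V\ne0$ one even
has $\depth K[V^{\oplus k}]^{G}\ge k$, by Ellingsrud and Skjelbred
\cite{Ellingsrud}. For groups such as $\GL_{n}$, $n\ge2$, we replace $k-2$ in
Theorem \ref{KohlsThm} by the best possible bound.

\begin{Satz}\label{DepthTwo}
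Let $G$ be connected reductive, and neither a torus nor semisimple. Then $G$
has a faithful module $V$ with $\dim K[V^{\oplus k}]^{G}\ge 2k$ and
\[
\cmdef K[V^{\oplus k}]^{G}=\dim K[V^{\oplus k}]^{G}-2\quad\myforall k\ge1.
\]
\end{Satz}

We do not know whether Kohls' question has a negative answer for some connected
semisimple group. By Theorem \ref{Main}, this would require $p\le h$ and a
factor of type $A_{n}$ ($n\ge2$), $D_{2n+1}$ or $E_{6}$. Nor do we determine
the least possible depth for semisimple groups.

\section{Depth and good filtrations}

We list the known results that are used in the sequel. Let $R$ be a finitely
generated graded domain with $R_{0}=K$, and let $I\subseteq R_{+}$ be a
homogeneous ideal. The maximal length $\depth I$ of a regular sequence in $I$
is the least $i$ for which the local cohomology $H^{i}_{I}(R)$ is nonzero. In
particular it depends only on $\sqrt{I}$. By \cite[Theorem 2.2]{Kohls},
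\begin{equation}\label{defect}
\cmdef R\ge\height I-\depth I.
\end{equation}
Homogeneous elements $a_{1},\ldots,a_{r}\in R_{+}$ form a \emph{phsop} if they
generate an ideal of height $r$.

\begin{Lemma}[{Kemper \cite[Lemma 4]{KemperLinRed}}]\label{phsop}
A phsop of $K[V]$ that consists of invariants is a phsop of $K[V]^{G}$.
\end{Lemma}

\begin{Prop}[{Kohls \cite[Proposition 3.1]{Kohls}}]\label{KohlsAnn}
If the annihilator $\Ann(g)\subseteq K[V]^{G}$ of a nonzero homogeneous class
$g\in H^{1}(G,K[V])$ contains two homogeneous elements of positive degree that
are coprime in $K[V]$, then $\depth\Ann(g)=2$.
\end{Prop}

A rational $G$-module $M$ is \emph{acyclic} if $H^{i}(G,M)=0$ for all $i>0$.

For the rest of this section $G$ is connected. We follow \cite{Jantzen}, so the
Borel subgroup $B$ corresponds to the negative roots. The simple, Weyl, dual
Weyl and indecomposable tilting modules of highest weight $\lambda$ are
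$L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$, and
$M^{(r)}$ is the $r$-th Frobenius twist of $M$. A module is \emph{good} if it
has a good filtration, that is, one with factors $\nabla(\lambda)$. It is
\emph{tilting} if it is finite dimensional and good and has a good dual.

The \emph{good filtration dimension} $\gfd M$ is the largest $i$ such that
$\Ext^{i}_{G}(\Delta(\lambda),M)\ne0$ for some $\lambda$. It is finite if
$\dim M$ is finite, and it is zero exactly if $M$ is good. So good modules are
acyclic, and their direct summands are good. Tensor products of good modules
are good. For all this see \cite[II.4]{Jantzen}.

\begin{Lemma}[{see Gruber \cite[Section 2]{Gruber}}]\label{minimal}
Let $X\ne0$ be a finite dimensional $G$-module. There is a bounded complex
$C^{\bullet}$ of tilting modules whose only cohomology is $X$, in degree $0$,
and whose differentials $\partial:C^{i-1}\to C^{i}$ satisfy
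\[
\partial\circ f\in\operatorname{rad}\End_{G}(C^{i})\quad
\myforall f\in\Hom_{G}(C^{i},C^{i-1}).
\]
\end{Lemma}

This is the \emph{minimal tilting complex} of $X$. We call its last nonzero
term $C^{d}$ the \emph{top term}. If $X$ is not good then $d>0$, because a
module with a finite left resolution by good modules is good.

For a dominant weight $\lambda$, let $\ell(\lambda)$ be the number of pairs
$(\alpha,m)$ of a positive root and a positive integer with
$mp<\langle\lambda+\rho,\alpha^{\vee}\rangle$. Two weights are \emph{linked} if
they are conjugate under the dot action of the affine Weyl group.

\begin{Lemma}[{\cite[II.6.20]{Jantzen}}]\label{linkage}
If $\Ext^{i}_{G}(\Delta(\lambda),L(\mu))\ne0$, then $\lambda$ and $\mu$ are
linked and $i\le\ell(\mu)-\ell(\lambda)$.
\end{Lemma}

\section{Higher cohomology and the depth of vector invariants}

In \cite{KemperLinRed,Kohls}, the module is built around a class in $H^{1}$ so
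that this class has many annihilators. The next theorem shows that no such
preparation is needed: any nonzero class of positive degree will do. The
comparison of group cohomology with local cohomology comes from the theory for
finite groups \cite{Ellingsrud,KemperDepthCohom}.

\begin{Satz}\label{Cohom}
Let $G\subseteq\GL(V)$ be reductive with $G^{0}\subseteq\SL(V)$, and let
$n=\dim V$. If $H^{j}(G,K[V^{\oplus m}])\ne0$ for some $j,m\ge1$, then
\[
\cmdef K[V^{\oplus k}]^{G}\ge k-n-j\quad\myforall k\ge m.
\]
\end{Satz}

\Bew We may assume $k>n+j$. Put $A=K[V^{\oplus k}]$ and $R=A^{G}$. Since
$K[V^{\oplus m}]$ is a direct summand of $A$, we have $H^{j}(G,A)\ne0$. Choose
$e\ge1$ with $\det^{e}=1$ on $G$. Regard $V^{\oplus k}$ as the space of
$n\times k$ matrices. The $e$-th powers $\delta_{1},\ldots,\delta_{s}$ of the
maximal minors are invariants. Let $I$ be the ideal they generate in $R$.

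The ideal $IA$ has height $k-n+1$. So $k-n+1$ general linear combinations of
the $\delta_{i}$ form a phsop in $A$, and Lemma \ref{phsop} gives
$\height I\ge k-n+1$.

Let $D^{\bullet}$ be the \v{C}ech complex
$A\to\bigoplus A_{\delta_{i}}\to\bigoplus A_{\delta_{i}\delta_{i'}}\to\cdots$,
with $D^{0}=A$. As $A$ is Cohen-Macaulay, $D^{\bullet}$ is exact in degrees
$\le k-n$. We have $A_{\delta_{i}}\cong K[\GL(V)]\otimes K[V^{\oplus(k-n)}]$.
The quotient of $\GL(V)$ by $G$ is affine, so $K[\GL(V)]$ is an injective
$G$-module \cite{CPS}, and then so is $A_{\delta_{i}}$. A further localization
at an invariant is a direct limit of copies of this module. Hence $D^{i}$ is
acyclic for $i\ge1$.

Let $Z^{i}\subseteq D^{i}$ be the cocycles. Then $Z^{1}=A$, and
$0\to Z^{i}\to D^{i}\to Z^{i+1}\to0$ is exact for $1\le i\le j$. Therefore
\[
H^{j}(G,A)\cong H^{1}(G,Z^{j})\cong H^{j+1}\left((D^{\bullet})^{G}\right)
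=H^{j+1}_{I}(R).
\]
Thus $\depth I\le j+1$, and (\ref{defect}) gives the claim.\qed

{\bf Remark.} If $G$ is finite of order divisible by $p$, then $H^{j}(G,K)\ne0$
for some $j>0$, and we recover the theorem of Gordeev and Kemper. Theorem
\ref{KohlsThm} is also a special case. Indeed, choose $G\subseteq\GL(U)$ with
$H^{1}(G,U)\ne0$, and put $n=2\dim U$. Then $V=(U\oplus U^{*})^{\oplus(n+2)}$
satisfies $\cmdef K[V^{\oplus k}]^{G}\ge(n+2)k-n-1\ge k$.

\section{Vector invariants with bounded Cohen-Macaulay defect}

In this section $G$ is connected and $U:=V^{*}$. In view of Theorem
\ref{Cohom}, we have to understand when $K[V^{\oplus k}]$ is acyclic for all
$k$. This condition can be restated as follows:
\begin{equation}\tag{$*$}
\textrm{Every tensor product of symmetric powers of $U$ is acyclic.}
\end{equation}
It holds if $K[V]$ is good. We will prove the converse under each of the
assumptions (i) and (ii). The first step is to detect a top term in the
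cohomology of a tensor product. (For other uses of tensor products of minimal
tilting complexes, see Gruber \cite{GruberGeneric}.)

\begin{Prop}\label{top}
Let $X$ be a finite dimensional $G$-module with top term $C^{d}$.
\begin{enumerate}
\item[(a)] We have $H^{2d}(G,X\otimes X^{\tau})\ne0$.
\item[(b)] If $K$ is a direct summand of $(C^{d})^{\otimes m}$ for some
$m\ge1$, then $H^{md}(G,X^{\otimes m})\ne0$.
\end{enumerate}
\end{Prop}

\Bew Tensor products of tilting modules are acyclic. So the cohomology of a
tensor product of modules is computed by the invariants of the tensor product
of their minimal tilting complexes.

(a) The minimal tilting complex of $X^{\tau}$ is
$(E^{\bullet},\partial'):=(C^{\bullet},\partial)^{\tau}$. The tilting modules
$E^{d}$ and $(C^{d})^{*}$ have the same character, so we may identify them.
Then $H^{2d}(G,X\otimes X^{\tau})$ is the cokernel of
\[
\Hom_{G}(C^{d},C^{d-1})\oplus\Hom_{G}((E^{d-1})^{*},C^{d})\to\End_{G}(C^{d}),
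\quad(f,f')\mapsto\partial f\pm f'(\partial')^{*}.
\]
By Lemma \ref{minimal}, $\partial f$ lies in the radical. So does
$f'(\partial')^{*}$, which is the transpose of $\partial'(f')^{*}$. Hence the
identity is not in the image.

(b) There is an invariant linear form $\pi$ on $(C^{d})^{\otimes m}$ that does
not vanish on all invariants. It suffices to show that $\pi$ kills the
coboundaries. These are sums of elements
$y=(1\otimes\cdots\otimes\partial\otimes\cdots\otimes1)(x)$, where $x$ is an
invariant tensor with one factor in $C^{d-1}$ and $m-1$ factors in $C^{d}$.
Contracting $x$ with $\pi$ along these $m-1$ factors gives an
$f\in\Hom_{G}(C^{d},C^{d-1})$ with $\pi(y)=\operatorname{trace}(\partial f)$.
As $\partial f$ is nilpotent, $\pi(y)=0$.\qed

Part (a) will settle case (i). For case (ii) we pass from symmetric powers to
Frobenius twists. The next proposition holds for all $p$.

\begin{Prop}\label{twist}
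(a) If $(*)$ holds, then $H^{i}(G,(U^{\otimes m})^{(1)})=0$ for $i>m(2p-2)$.

(b) If $\gfd U^{(r)}\le2(p^{r}-1)$ for all $r\ge0$, then $S(U)$ is good.
\end{Prop}

\Bew We use the category ${\mathcal P}_{a}$ of strict polynomial functors of
degree $a$, which is equivalent to that of polynomial $\GL_{a}$-modules of
degree $a$ \cite{FS}. Its projective objects are the direct summands of sums of
tensor products of divided powers, and these tensor products represent the
weight space functors. There is a natural isomorphism
$\Hom(F,S^{a}(U\otimes-))\cong F(U^{*})^{*}$ \cite[Section 2]{FS}.

For $a=p^{r}$, put $s=2(p^{r}-1)$ and let $I^{(r)}$ be the Frobenius twist
functor. Then ${\mathcal P}_{a}$ has global dimension $s$ by Totaro
\cite{Totaro}, and $\Ext^{s}(I^{(r)},I^{(r)})\ne0$ by Friedlander and Suslin
\cite[Theorem 4.5]{FS}. A projective resolution $P_{\bullet}$ of $I^{(r)}$ of
length $s$ yields an exact sequence of $G$-modules
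\begin{equation}\label{resol}
0\to U^{(r)}\to J^{0}\to\cdots\to J^{s}\to0,\qquad
J^{j}:=\Hom(P_{j},S^{a}(U\otimes-)).
\end{equation}
Each $J^{j}$ is a direct summand of a sum of tensor products of symmetric
powers of $U$.

(a) For $r=1$, the $m$-th tensor power of $J^{\bullet}$ is an acyclic
resolution of $(U^{\otimes m})^{(1)}$ of length $m(2p-2)$.

(b) Suppose not, and let $a$ be minimal such that $S^{a}(U)$ is not good. The
hypothesis for $r=0$ gives $a\ge2$. Choose $N=\Delta(\lambda)^{*}$ such that
$N\otimes S^{a}(U)$ is not acyclic, and define
${\mathcal H}^{i}\in{\mathcal P}_{a}$ by
\[
{\mathcal H}^{i}(E):=H^{i}(G,N\otimes S^{a}(U\otimes E)).
\]
Let $d>0$ be maximal with ${\mathcal H}^{d}\ne0$. The weight spaces of
${\mathcal H}^{d}(K^{a})$ are the groups
$H^{d}(G,N\otimes S^{\nu_{1}}(U)\otimes\cdots\otimes S^{\nu_{a}}(U))$. By the
minimality of $a$, they vanish unless $\nu$ is a permutation of
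$(a,0,\ldots,0)$. By Steinberg's tensor product theorem, a simple module with
only such weights exists only if $a=p^{r}$ for some $r$, and it is then
$I^{(r)}$. So all composition factors of ${\mathcal H}^{d}$ equal $I^{(r)}$.
Since $\Ext^{s}(I^{(r)},-)$ is right exact, we get
$\Ext^{s}(I^{(r)},{\mathcal H}^{d})\ne0$.

The functor $\Hom(P_{j},-)$ is a direct summand of a sum of weight space
functors, so $H^{i}(G,N\otimes J^{j})=\Hom(P_{j},{\mathcal H}^{i})$. Thus
(\ref{resol}) gives a spectral sequence
\[
E_{2}^{j,i}=\Ext^{j}(I^{(r)},{\mathcal H}^{i})\Longrightarrow
H^{i+j}(G,N\otimes U^{(r)}).
\]
It is concentrated in $j\le s$, $i\le d$, so the corner term $E_{2}^{s,d}$
survives. Hence $\gfd U^{(r)}\ge s+d>s$, a contradiction.\qed

For the next three statements, $G$ is semisimple and $p>h$. Passing to the
simply connected cover changes neither cohomology nor good filtrations, so in
their proofs we take $G$ simply connected. For a finite dimensional module
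$M\ne0$, let $|M|$ be the maximum of $|\mu|$ over its weights. This is Serre's
invariant $n(M)$ \cite{Serre}. Note that $|\mu|$ is twice the height
$\operatorname{ht}\mu$.

\begin{Lemma}\label{height}
If $M$ has a weight $\mu$ in the root lattice with $|\mu|=|M|$, then
$H^{|M|}(G,M^{(1)})\ne0$.
\end{Lemma}

\Bew Write $|M|=2t$. Let $B_{1}$ be the Frobenius kernel of $B$ and
${\mathfrak u}$ the Lie algebra of the unipotent radical of $B$. We use three
facts from \cite[II.4.7, II.4.10, II.12.12]{Jantzen}. First, a $G$-module has
the same cohomology over $G$ and over $B$. Second, if $H^{i}(B,N)\ne0$, then
$N$ has a weight $\nu$ with $i\le-\operatorname{ht}\nu$. Third, since $p>h$, we
have $H^{2j}(B_{1},K)=S^{j}({\mathfrak u}^{*})^{(1)}$ and
$H^{2j+1}(B_{1},K)=0$.

The Lyndon-Hochschild-Serre spectral sequence for $B_{1}\subseteq B$ therefore
converges to $H^{*}(G,M^{(1)})$, has zero odd rows, and has
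\[
E_{2}^{i,2j}=H^{i}(B,M\otimes S^{j}({\mathfrak u}^{*}))^{(1)}.
\]
All weights of $M\otimes S^{j}({\mathfrak u}^{*})$ have height at least $j-t$.
So $E_{2}^{i,2j}\ne0$ implies $i+j\le t$, and there are no terms of total
degree greater than $2t$. Hence $E_{2}^{0,2t}$ survives.

The module $M\otimes S^{t}({\mathfrak u}^{*})$ has no weight of negative
height, so its zero weight space is fixed by $B$. This weight space is nonzero.
Indeed, $\mu$ is dominant, so $-w_{0}\mu$ is a sum of $t$ simple roots, where
$w_{0}$ is the longest element of the Weyl group. Thus $E_{2}^{0,2t}\ne0$.\qed

Let ${\mathcal A}$ be the open fundamental alcove, which is defined by
$0<\langle\lambda+\rho,\alpha^{\vee}\rangle<p$ for all $\alpha>0$.

\begin{Lemma}\label{alcove}
If $|\mu|\le2p-2$ and $\Ext^{i}_{G}(\Delta(\lambda),L(\mu))\ne0$ for some
$i>0$, then $\lambda\in{\mathcal A}$.
\end{Lemma}

\Bew Let $\Psi$ be an irreducible component of the system of coroots, with
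highest element $\theta$ and Coxeter number $h'<p$. Let $\sigma$ be the sum of
its positive elements. Then $|\mu|$ is the sum of the numbers
$\langle\mu,\sigma\rangle\ge0$ over all components. We need two estimates.

(1) \emph{If $\langle\mu+\rho,\theta\rangle\ge p$, then
$\langle\mu,\sigma\rangle\ge\langle\mu+\rho,\theta\rangle-1$} (compare
\cite{Serre}). Since $\langle\rho,\theta\rangle=h'-1<p$, the weight $\mu$ is
positive on some simple coroot of $\Psi$. An increasing chain of $h'-1$
positive coroots leads from this one to $\theta$, and $\mu$ is positive on all
of them. So $\langle\mu,\sigma\rangle\ge h'-2+\langle\mu,\theta\rangle$, as
claimed.

(2) \emph{We have $\langle\mu+\rho,\beta\rangle\le p$ for every positive
$\beta\ne\theta$ in $\Psi$.} Otherwise $\langle\mu,\beta\rangle\ge p-h'+3$. In
type $A_{2}$ this gives $\langle\mu,\sigma\rangle\ge2p$, a contradiction. Now
let $h'\ge4$. By the tables in \cite{Bourbaki}, all coefficients of
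$\sigma-\frac{h'}{2}\theta$ in the simple coroots are positive, with one
exception: if $\Psi$ has type $C_{n}$ ($n\ge2$) or $G_{2}$, the coefficient of
the simple coroot that is not orthogonal to $\theta$ is zero. This simple
coroot has a smaller coefficient in $\beta$ than in $\theta$. So all
coefficients of $\sigma-\frac{h'}{2}\beta$ are positive, and we reach the
contradiction
\[
\langle\mu,\sigma\rangle>\tfrac{1}{2}h'(p-h'+3)
=2p-2+\tfrac12(h'-4)(p-h'-1)\ge2p-2.
\]

By Lemma \ref{linkage} we have $\ell(\mu)>\ell(\lambda)\ge0$. So
$\langle\mu+\rho,\theta\rangle>p$ for some component $\Psi$. By (1),
$\langle\mu+\rho,\theta\rangle<2p$ and $\langle\mu,\sigma\rangle\ge p$. The
other components then contribute at most $p-2$ to $|\mu|$. Again by (1),
$\mu+\rho$ is less than $p$ on all their coroots. Together with (2), this shows
that $\ell(\mu)=1$ and that $\mu$ lies in the closure of
$s\cdot{\mathcal A}$, where $s$ is the reflection in the wall
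$\langle x+\rho,\theta\rangle=p$. Hence $\ell(\lambda)=0$, so $\lambda$ lies in
the closure of ${\mathcal A}$. This closure is a fundamental domain, so
$\lambda=s\cdot\mu$. Finally,
$\langle\lambda+\rho,\theta\rangle=2p-\langle\mu+\rho,\theta\rangle<p$, and
$\lambda$ agrees with $\mu$ on the other components.\qed

\begin{Satz}\label{numerical}
Let $G$ be connected semisimple, $p>h$ and $U\ne0$. Then the following are
equivalent:

(a) $S(U)$ is good.

(b) Condition $(*)$ holds.

(c) $U$ is good and $|U|\le2p-2$.
\end{Satz}

\Bew We have already noted that (a) implies (b).

Assume (b). Choose a weight $\mu$ of $U$ with $|\mu|=|U|$, and $m\ge1$ such
that $m\mu$ lies in the root lattice. Lemma \ref{height} for $M=U^{\otimes m}$
and Proposition \ref{twist}(a) give $m|U|\le m(2p-2)$.

Suppose that $U$ is not good. Let $C^{d}$ be its top term, so $d>0$, and let
$T(\lambda)$ be a direct summand of $C^{d}$. The complex
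$\Hom_{G}(\Delta(\lambda),C^{\bullet})$ computes
$\Ext^{*}_{G}(\Delta(\lambda),U)$. We claim that the inclusion
$\Delta(\lambda)\subseteq T(\lambda)\subseteq C^{d}$ does not lift to
$C^{d-1}$. A lift would extend to a map $f:T(\lambda)\to C^{d-1}$, because
$T(\lambda)/\Delta(\lambda)$ is filtered by Weyl modules. Extend $f$ by zero to
$C^{d}$. Then $\partial f$ is the identity on $\Delta(\lambda)$, so it is not
nilpotent, contrary to Lemma \ref{minimal}. Thus
$\Ext^{d}_{G}(\Delta(\lambda),U)\ne0$. Applying Lemma \ref{alcove} to a
suitable composition factor of $U$, we get $\lambda\in{\mathcal A}$.

By Georgiev and Mathieu \cite{GM}, the split Grothendieck ring of the tilting
modules, taken modulo the $T(\nu)$ with $\nu\notin{\mathcal A}$, is a fusion
ring whose basis consists of the finitely many $T(\nu)$ with
$\nu\in{\mathcal A}$. In a fusion ring, the unit occurs in some positive power
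of each basis element \cite[Lemma 3.7.6]{EGNO}. So $K$ is a direct summand of
$T(\lambda)^{\otimes m}$ for some $m\ge1$. By Proposition \ref{top}(b),
$U^{\otimes m}$ is not acyclic. This contradicts $(*)$ and proves (c).

Assume (c), and let $r\ge1$. The composition factors of $U^{(r)}$ are modules
$L(p^{r}\mu)$ with $|\mu|\le2p-2$. Since
$0<\langle\rho,\alpha^{\vee}\rangle<p$ for $\alpha>0$, we have
$\ell(p^{r}\mu)=p^{r-1}|\mu|$. Lemma \ref{linkage} gives
\[
\gfd U^{(r)}\le p^{r-1}(2p-2)\le2(p^{r}-1).
\]
As also $\gfd U=0$, Proposition \ref{twist}(b) yields (a).\qed

\noindent\textit{Proof of Theorem \ref{Main}.} The two cases exclude each
other. If $K[V]$ is good, then so is $K[V^{\oplus k}]=K[V]^{\otimes k}$, and
(a) follows from Theorem \ref{HashThm}.

Assume that $K[V]$ is not good. We claim that $(*)$ fails. Under (ii), this is
Theorem \ref{numerical}. Under (i), choose a symmetric power $X$ of $U$ that is
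not good. Then $X\cong X^{\tau}$, and $X\otimes X$ is not acyclic by
Proposition \ref{top}(a). Moreover $G\subseteq\SL(V)$, because under (i) the
weights of $V$ sum to zero, and under (ii) $G$ has no nontrivial character. So
Theorem \ref{Cohom} gives (b). The last assertion follows from Theorem
\ref{numerical}, since $|V|=|V^{*}|$.\qed

\section{Invariant rings of depth two}

In this section $G$ is connected, and $G':=[G,G]$ is different from $1$ and
from $G$. As in \cite{KemperLinRed,Kohls}, we construct a class in $H^{1}$
together with invariants that annihilate it. The new point is to arrange that
\emph{every} invariant of positive degree has a power that annihilates it.

\begin{Lemma}\label{W}
There is a $G$-module $W$ on which the centre acts trivially, such that
$W^{G}=0$ and $K$ is a direct summand of $W^{*}\otimes W^{*}$.
\end{Lemma}

\Bew Let $q=p^{2}$ and $\lambda=2q\rho$, which lies in the root lattice. Put
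$W=\nabla(\lambda)\oplus\Delta(\lambda)$. The two summands are dual to each
other. Their dimension is $(2q+1)^{N}$, where $N$ is the number of positive
roots. This is prime to $p$, so $K$ is a direct summand of their tensor
product.

The socle of $\nabla(\lambda)$ is $L(\lambda)$, so $\nabla(\lambda)^{G}=0$.
Over the simply connected cover of $G'$, let $St=L((q-1)\rho)$ be the second
Steinberg module. By \cite[II.14.20, II.3.19]{Jantzen},
\[
\Delta(\lambda)\subseteq\Delta((2q-1)\rho)\otimes\Delta(\rho)\cong
St\otimes\Delta(\rho)^{(2)}\otimes\Delta(\rho).
\]
Over the second Frobenius kernel, the middle factor is trivial and $St$ is
simple of dimension $q^{N}>2^{N}=\dim\Delta(\rho)$. So the right hand side has
no nonzero invariants.\qed

Put $n=\dim W$ and $A=K[W^{\oplus n}]$. The next lemma rests on the description
of the zero set of the relative trace ideal, due to Fleischmann
\cite{Fleischmann}. We include the short argument.

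\begin{Lemma}\label{forms}
Every $f\in A^{G}_{+}$ has a power on which all $G$-invariant linear forms
$\xi:A\to K$ vanish.
\end{Lemma}

\Bew Let $B_{u}$ be the unipotent radical of $B$. Its finitely generated
subgroups are finite $p$-groups, so there is a finite $p$-group
$P\subseteq B_{u}$ with $W^{P}=W^{B_{u}}$. The weights of $W^{B_{u}}$ are
antidominant elements of the root lattice. They are nonzero, since
$W^{B}=W^{G}=0$. So a one-parameter subgroup contracts $W^{P}$ to $0$, and $f$
vanishes at all $P$-fixed points of $W^{\oplus n}$.

Consider the ideal $J=\sum_{H\subsetneq P}\Tr_{H}^{P}(A^{H})$ of $A^{P}$. Each
$\xi$ vanishes on $J$, since $\xi(\Tr_{H}^{P}a)=[P:H]\,\xi(a)=0$. If a point
$v$ has stabilizer $H\ne P$, choose $a\in A^{H}$ that is $1$ at $v$ and $0$ at
the other points of $Pv$. Then $(\Tr_{H}^{P}a)(v)=1$. So $f$ vanishes on the
zero set of $J$, and hence $f\in\sqrt{J}$.\qed

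Choose homogeneous generators of $A^{G}_{+}$, and let $f_{1},\ldots,f_{t}$ be
powers of them as in Lemma \ref{forms}. Let $F_{i}$ be the homogeneous
component of $A$ that contains $f_{i}$. Define $M$ by the exact sequence
\[
0\to M\to\bigoplus_{i=1}^{t}F_{i}^{*}\to K\to0,\qquad
(\xi_{i})\mapsto\sum_{i}\xi_{i}(f_{i}).
\]
By the lemma it does not split, so its class $g\in H^{1}(G,M)$ is nonzero.
After tensoring the sequence with $A$, the element $f_{i}\in A$ is the image of
the invariant $\operatorname{id}\in F_{i}\otimes F_{i}^{*}$. Hence
\begin{equation}\label{kill}
f_{i}\otimes g=0\quad\textrm{in }H^{1}(G,A\otimes M).
\end{equation}

\noindent\textit{Proof of Theorem \ref{DepthTwo}.} Let $\chi$ be a nontrivial
character of $G$ and $V_{0}$ a faithful module. Put
$M_{1}=M^{*}\oplus V_{0}\oplus K^{2}$ and
\[
V:=(W\otimes\chi)^{\oplus D}\oplus(M_{1}\otimes\chi^{-D}),
\]
where $D\ge4$ is a large even number. This module is faithful. Fix $k$, and put
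$S=K[V^{\oplus k}]$ and $R=S^{G}$. A point of $V^{\oplus k}$ has $Dk$
components in $W$. Each choice of $n$ of them, with repetitions allowed, gives
a $G'$-equivariant algebra homomorphism $\varphi:A\to S$.

\emph{Claim: If $D$ is large enough, independently of $k$, then $R_{+}$
vanishes at each common zero $v$ of all the $\varphi(f_{i})$.}

The span of the $W$-components of $v$ is spanned by $n$ of them, and these form
a point of the nullcone of $G'$ in $W^{\oplus n}$. By the Hilbert-Mumford
criterion, there is a one-parameter subgroup $\eta$ of $G'$ such that this span
lies in the sum of the positive weight spaces of $\eta$. After replacing $v$ by
a conjugate, $\eta$ lies in a fixed maximal torus. Only the set of weights of
$W$ on which $\eta$ is positive matters, so we can take $\eta$ from a finite
list that depends only on $W$. Fix a central one-parameter subgroup $z$ with
$e:=\langle\chi,z\rangle>0$. Then $(e+1)\eta-z$ contracts the $W$-components of
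$v$ to $0$. Its weights on $M_{1}\otimes\chi^{-D}$ are at least $De-e'$, where
$e'$ does not depend on $D$, $k$ or $v$. For $De>e'$ it therefore contracts $v$
to $0$. This proves the claim.

The module $(W^{*})^{\otimes D}\otimes M$ is a direct summand of $S_{D+1}$. By
Lemma \ref{W}, so is $M$. In this way $g$ becomes a nonzero homogeneous class
in $H^{1}(G,S)$. Apply the map $A\otimes M\to S$,
$a\otimes x\mapsto\varphi(a)x$, to (\ref{kill}). This shows that every
$\varphi(f_{i})$ annihilates $g$ in $H^{1}(G',S)$. The quotient map
$V^{\oplus k}\to\operatorname{Spec}S^{G'}$ is surjective. So by the claim, each
$a\in R_{+}$ has a power in the ideal of $S^{G'}$ generated by the
$\varphi(f_{i})$. Since $G/G'$ is a torus, the restriction
$H^{1}(G,S)\to H^{1}(G',S)$ is injective. We conclude that
$\sqrt{\Ann(g)}=R_{+}$.

Let $b\ne0$ be an invariant bilinear form on $W$, and let $w_{1},\ldots,w_{4}$
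be the first four $W$-components. Let $y_{i},y_{i}'$ be the coordinates on the
$i$-th copy of $K^{2}\otimes\chi^{-D}$. The $2k$ invariants
$b(w_{1},w_{2})^{D/2}y_{i}$ and $b(w_{3},w_{4})^{D/2}y_{i}'$ are algebraically
independent, so $\dim R\ge2k$. The two with $i=1$ are coprime, and they have
powers in $\Ann(g)$. By Proposition \ref{KohlsAnn},
$\depth R=\depth\Ann(g)=2$.\qed

\section{Examples, and a counterexample to Kohls' question}

We first apply Theorem \ref{Main} to two classical families. In both, the image
of the group in $\GL(V)$ is its quotient by a central subgroup scheme, so the
criterion can be checked on the group itself.

\begin{Bsp}
Let $V$ be the $\SL_{n}$-module of forms of degree $d\ge1$ in $n\ge2$
variables, and let $p>n$. Then $K[V^{\oplus k}]^{\SL_{n}}$ is Cohen-Macaulay
for all $k$ if
\[
d<p\quad\textrm{and}\quad d(n-1)\le2p-2.
\]
In all other cases its defect is at least $k-c$.
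\end{Bsp}

Indeed, $|V|=d(n-1)$. For $d<p$, the module $V^{*}$ is a direct summand of a
tensor power of $K^{n}$, hence good. If $d\ge p$ and $|V|\le2p-2$, then $n=2$
and $V^{*}$ is a Weyl module that is not simple, hence not good. For instance,
tuples of plane quartics have Cohen-Macaulay invariant rings for all $p\ge5$.
For tuples of cubic surfaces this holds for $p\ge7$, while the defect is
unbounded for $p=5$.

\begin{Bsp}
Let $G=\SL_{n_{1}}\times\cdots\times\SL_{n_{s}}$ with all $n_{i}<p$, and let
$V=K^{n_{1}}\otimes\cdots\otimes K^{n_{s}}$. Then $K[V^{\oplus k}]^{G}$ is
Cohen-Macaulay for all $k$ if $\sum_{i}(n_{i}-1)\le2p-2$. Otherwise its defect
is at least $k-c$.
\end{Bsp}

We turn to Theorem \ref{Counter}. Cones over varieties that violate Kodaira
vanishing are a well-known source of rings that are not Cohen-Macaulay; see for
example Kov\'acs \cite{Kovacs}. We realize such a cone as $K[V]^{G}$. For
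$k\ge2$ the variety acquires a Grassmannian as a second factor, and this factor
removes the unwanted cohomology.

From now on let $W=K^{p}$, let ${\mathfrak g}=\End_{K}(W)$, and let
${\mathfrak s}\subseteq{\mathfrak g}$ be the kernel of the trace. Under
conjugation, $S({\mathfrak g})\cong K[{\mathfrak g}]$ is a good module
\cite[Section 4]{AJ}.

\begin{Lemma}\label{slp}
Let $M=S^{e}({\mathfrak s}^{\oplus k})$, regarded as an $\SL(W)$-module. Then
$\gfd M\le e$, and $W^{*}\otimes M$ is good.
\end{Lemma}

\Bew The module $M$ is contained in the good module
$S^{e}({\mathfrak g}^{\oplus k})$, and the quotient is filtered by modules
$S^{j}({\mathfrak s}^{\oplus k})$ with $j<e$. So $\gfd M\le e$ by induction.

We have ${\mathfrak s}^{*}\cong{\mathfrak g}/K\cdot1$. Regard
$W^{*}\otimes K[{\mathfrak g}]$ as the space of polynomial maps
$\psi:{\mathfrak g}\to W^{*}$. Then $W^{*}\otimes S({\mathfrak s})$ consists of
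the maps that are invariant under translation by scalars. Write
$\psi(X+u\cdot1)=\sum_{j}u^{j}\psi_{j}(X)$ with an indeterminate $u$, and put
\[
(\pi\psi)(X):=\sum_{j}(-X^{*})^{j}\psi_{j}(X),
\]
where $X^{*}\in\End_{K}(W^{*})$ is the transpose. The operator $\pi$ is
equivariant, and it fixes the translation invariant maps. For $b\in K$ we have
$\sum_{j}u^{j}\psi_{j}(X+b)=\sum_{j}(u+b)^{j}\psi_{j}(X)$. Substituting
$-X^{*}-b$ for $u$ gives $(\pi\psi)(X+b)=(\pi\psi)(X)$. So $\pi$ is a
projection, and $W^{*}\otimes S({\mathfrak s})$ is a direct summand of
$W^{*}\otimes S({\mathfrak g})$. Using this $k$ times, we see that
$W^{*}\otimes S({\mathfrak s})^{\otimes k}$ is a direct summand of the good
module $W^{*}\otimes S({\mathfrak g})^{\otimes k}$.\qed

For $m>p$, let $Y$ be the Grassmannian of $p$-dimensional quotients of $K^{m}$,
with universal quotient bundle ${\mathcal E}$ and
$\OO_{Y}(1)=\det{\mathcal E}$. The surjective maps in
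$\Hom_{K}(K^{m},W)=W^{\oplus m}$ form a principal $\GL(W)$-bundle over $Y$. So
each $\GL(W)$-module $N$ defines a vector bundle $N_{Y}$, with
$W_{Y}={\mathcal E}$. The maps that are not surjective have codimension at
least $2$, hence
\begin{equation}\label{sections}
H^{0}(Y,N_{Y})=\left(N\otimes K[W^{\oplus m}]\right)^{\GL(W)}.
\end{equation}
Put ${\mathcal S}:={\mathfrak s}_{Y}$. It is essential that the range in the
next lemma depends neither on $m$ nor on $k$.

\begin{Lemma}\label{vanish}
If $t\ge e\ge0$, then $H^{i}(Y,S^{e}({\mathcal S}^{\oplus k})(t))=0$ for all
$i>0$.
\end{Lemma}

\Bew On finite dimensional polynomial $\GL(W)$-modules $N$, consider the
$\delta$-functors $H^{i}(Y,N_{Y})$ and
$H^{i}(\GL(W),N\otimes K[W^{\oplus m}])$. They agree for $i=0$ by
(\ref{sections}). Both vanish for $i>0$ if $N$ is good. For the second this
holds because $K[W^{\oplus m}]$ is good. For the first it is Kempf's vanishing
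theorem \cite[II.4.5]{Jantzen} for $\GL_{m}$, because a partition remains
dominant when zeros are appended. Every $N$ embeds in a good polynomial module,
namely in a sum of tensor products of symmetric powers of $W$. So both
$\delta$-functors are universal, and hence isomorphic.

Let $M=S^{e}({\mathfrak s}^{\oplus k})$. Since
${\mathfrak s}\otimes\det\subseteq W\otimes\Lambda^{p-1}W$ and $t\ge e$, the
module $N=M\otimes\det^{t}$ is polynomial, of degree $pt$. For
$a\in{\mathbb N}_{0}^{m}$ put
$M_{a}=M\otimes S^{a_{1}}(W^{*})\otimes\cdots\otimes S^{a_{m}}(W^{*})$ and
$\Sigma a=a_{1}+\cdots+a_{m}$. In view of the action of the scalar matrices, it
suffices to show that $M_{a}$ is $\SL(W)$-acyclic if $\Sigma a=pt$. We prove
the more general statement
\[
H^{i}(\SL(W),M_{a})=0\quad\textrm{if }i>0\textrm{ and }
i+\tfrac{p-1}{p}\,\Sigma a>e
\]
by induction on $\Sigma a$. For $a=0$ it follows from $\gfd M\le e$. Otherwise
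let $a_{1}>0$, say, and take the exact Koszul complex
\[
0\to\Lambda^{p}W^{*}\otimes S^{a_{1}-p}(W^{*})\to\cdots\to
\Lambda^{1}W^{*}\otimes S^{a_{1}-1}(W^{*})\to S^{a_{1}}(W^{*})\to0.
\]
Tensor it with the other factors of $M_{a}$. For $0<j<p$, the module
$\Lambda^{j}W^{*}$ is a direct summand of $(W^{*})^{\otimes j}$. So the $p-1$
inner terms become good by Lemma \ref{slp}. Hence
$H^{i}(\SL(W),M_{a})\cong H^{i+p-1}(\SL(W),M_{a'})$ for $i>0$, where
$a'=(a_{1}-p,a_{2},\ldots,a_{m})$ and $M_{a'}=0$ if $a_{1}<p$. This completes
the induction.\qed

\noindent\textit{Proof of Theorem \ref{Counter}.} Let $n=p^{2}+1$, $W'=K^{n}$
and $G=\GL(W)\times\GL(W')$. The module is
\[
V:=W^{\oplus2p^{2}}\oplus(W')^{\oplus n}\oplus
\left({\mathfrak s}\otimes(\det W)^{\otimes2}\otimes\det W'\right)^{*}.
\]
Let $Y_{k}$ be the Grassmannian $Y$ for $m=2p^{2}k$, and let $Z_{k}$ be the
Grassmannian of $n$-dimensional quotients of $K^{nk}$. Note that $Z_{1}$ is a
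point. Let $Q_{k}=\operatorname{Proj}S({\mathcal S}^{\oplus k})$, a projective
bundle over $Y_{k}$, and put ${\mathcal L}=\OO_{Q_{k}}(1)\otimes\OO_{Y_{k}}(2)$.
By (\ref{sections}) and its analogue for $W'$,
\[
K[V^{\oplus k}]^{G}\cong\bigoplus_{d\ge0}
H^{0}(Q_{k},{\mathcal L}^{d})\otimes H^{0}(Z_{k},\OO(d)).
\]
(For $k=1$, the $\GL(W')$-semi-invariants that occur are the powers of the
determinant on $(W')^{\oplus n}$.)

The bundle ${\mathcal S}(1)$ is the kernel of
${\mathcal E}\otimes\Lambda^{p-1}{\mathcal E}\to\Lambda^{p}{\mathcal E}$. It is
globally generated, because the same kernel formed with $K^{m}$ maps onto each
fibre. So ${\mathcal L}$ is ample, and our ring is the section ring of an ample
line bundle on the smooth variety $Q_{k}\times Z_{k}$. Such a ring is
Cohen-Macaulay if and only if all integer powers of the line bundle have
cohomology only in degree $0$ and in the top degree.

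The bundle ${\mathcal S}$ has rank $p^{2}-1$ and trivial determinant, and
$\omega_{Y_{k}}=\OO(-2p^{2}k)$. Hence for $d\ge k(p^{2}-1)$ we have
\begin{equation}\label{adjoint}
H^{i}(Q_{k},\omega_{Q_{k}}\otimes{\mathcal L}^{d})=
H^{i}(Y_{k},S^{e}({\mathcal S}^{\oplus k})(t)),
\end{equation}
where $e=d-k(p^{2}-1)$ and $t=2d-2p^{2}k$.

\emph{The case $k=1$.} For $d=p^{2}$ we get $e=1$ and $t=0$. Consider the exact
sequence $0\to{\mathcal S}\to{\mathfrak g}_{Y}\to\OO_{Y}\to0$ given by the
trace. By (\ref{sections}), $H^{0}(Y,{\mathfrak g}_{Y})$ is spanned by the
identity, whose trace is $p=0$. So $H^{1}(Y,{\mathcal S})\ne0$. By
(\ref{adjoint}) and Serre duality,
$H^{\dim Q_{1}-1}(Q_{1},{\mathcal L}^{-p^{2}})\ne0$. Thus $K[V]^{G}$ is not
Cohen-Macaulay.

\emph{The case $k\ge2$.} The Grassmannian $Z_{k}$ is arithmetically
Cohen-Macaulay \cite{Hochster}, and its canonical bundle is $\OO(-nk)$. So
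$\OO(d)$ has cohomology only in degree $0$ if $d\ge0$, none at all if
$-nk<d<0$, and only in the top degree if $d\le-nk$. By the K\"unneth formula,
two things remain to be checked.

First, for $d\ge0$ the bundle ${\mathcal L}^{d}$ must have no higher
cohomology. This is Lemma \ref{vanish} with $e=d$ and $t=2d$.

Second, for $d\ge nk$ the bundle ${\mathcal L}^{-d}$ must have cohomology only
in the top degree. In (\ref{adjoint}) we then have $e\ge0$ and $t-e=d-nk\ge0$.
So this follows from Lemma \ref{vanish} and Serre duality.\qed

\end{document}
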